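\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness for the near field refractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison theorem for weak solutions of measure equations defined by a generating function, and apply it to the one source near field refractor problem. No regularity is required of the solutions or of the target measure. If the input intensity is bounded and locally bounded away from zero, the refractors producing a given illumination form one increasing family. Any point of a refractor determines it, except possibly for a set of directions of $(n-2)$-dimensional measure zero. Near the source, under further mild conditions, there are no exceptions. If the intensity is only integrable and positive almost everywhere, uniqueness is false.
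\end{abstract}
\maketitle

\section{Introduction}

This paper develops a method for comparing two weak solutions of a problem in geometric optics that have the same input and output energies. The method is set in the framework of generating functions. It uses only the balance of energy and the semiconvexity of solutions, so it applies to surfaces with corners and to singular target measures.

Our main application is the near field refractor problem. Light leaves the origin with intensity $f(x)$, for $x$ in a domain $\Omega\subset S^{n-1}$, $n\ge3$. One seeks an interface $\{\rho(x)x:x\in\overline\Omega\}$ between two media, with ratio of refractive indices $\kappa=n_2/n_1\ne1$, that refracts the light onto a target $D\subset\R^n$ with a prescribed distribution $\mu$. Guti\'errez and Huang \cite[Theorems 5.8 and 6.9]{GH} proved that a weak solution passes through each point sufficiently close to the origin, for every Radon measure $\mu$ and every integrable $f>0$ a.e. with the same total energy. They obtained uniqueness when $\mu$ is a finite sum of Dirac masses. The natural question is whether the solution through a given point is unique for every $\mu$.

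We work in a truncated cone from which refraction towards every point of $D$ is physically possible, and prove the following.
\begin{enumerate}
\item Suppose $f$ is bounded, and locally bounded away from zero in $\Omega$. For every $\mu$, the solutions form one continuous increasing family, parameterized by the mean radius. Outside a set $E$ of directions with $\mathcal H^{n-2}(E)=0$, no two of them meet (Theorem \ref{thm:main}). Here $\Omega$ is an arbitrary domain and $D$ an arbitrary compact set.
\item Suppose also that $\Omega$ is Lipschitz and $\inf f>0$. Then two solutions can meet only if one of them has a corner at a common point. If $D$ lies on a Lipschitz radial graph, exactly one solution passes through every point close to the origin (Theorem \ref{thm:point}).
\item Under the hypotheses of \cite{GH} alone, the answer to the question is negative. In $\R^3$, with a plane target, two distinct solutions can coincide on an open set. Neither bound on $f$ in (1) can be dropped (Theorem \ref{thm:example}).
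\end{enumerate}
We do not know whether $E$ can be nonempty in (1).

The near field problem is not an optimal transport problem, and no symmetry carries one solution into another. Our substitute is a bound in $L^1$ for the gradient of $\log(\rho_2-\rho_1)$, where $\rho_1\le\rho_2$ are solutions. It comes from testing the energy balance with the reciprocal of the difference of the parameters of the supporting Cartesian ovals. This choice is modeled on Moser's logarithmic estimate \cite{M}, but no linearized equation is used.

The closest earlier result is due to Rankin \cite{R}, in Trudinger's framework of generated Jacobian equations \cite{T}. He proved that two $C^{1,1}$ solutions that meet at an interior point are equal, when both densities are positive and $C^1$. This is still the uniqueness theorem quoted in \cite{Tu}. The known regularity theorems \cite{GK,GT,KS} require curvature conditions of Ma--Trudinger--Wang type and restrictions on $\mu$, none of which is assumed here. For strong maximum principles for Aleksandrov solutions of Monge--Amp\`ere type equations, see \cite{JT}. Two of our auxiliary results are versions of known ones. Theorem \ref{thm:exist} is essentially the existence theorem of N\"oldeke and Samuelson \cite{NS}, with a more general normalization; our proof uses a smoothing like that of \cite{GKW}. Lemma \ref{lem:max} is the lattice property of Demange and Gale \cite{DG}, and is related to the lemma of Aleksandrov used in \cite{R}.

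Section \ref{sec:abstract} contains the abstract results, and Section \ref{sec:ovals} verifies their hypotheses for Cartesian ovals. The refractor problem is treated in Section \ref{sec:refractor} and the counterexample in Section \ref{sec:example}. Section \ref{sec:further} applies the method to reflectors.

\section{Generating functions and measure equations}\label{sec:abstract}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set and $Y$ a compact metric space. Let $0\le f\in L^1(\Omega)$, and let $\mu$ be a Radon measure on $Y$ with $\mu(Y)=\int_\Omega f>0$. We consider a function $g:\R^d\times Y\times\R\to\R$ with the following property.
\begin{enumerate}
\item[(A1)] $g(x,y,z)$ and its first and second derivatives in $(x,z)$ are continuous. These derivatives are bounded in norm by a constant $A\ge1$, and $g_z\ge1/A$.
\end{enumerate}
For $u\in C(\overline\Omega)$ and $x\in\overline\Omega$, put
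\[
z_u(y)=\max\{z:g(\cdot,y,z)\le u\text{ in }\overline\Omega\},\qquad
\T_u(x)=\{y:g(x,y,z_u(y))=u(x)\}.
\]
The function $z_u$ is continuous, increases with $u$, and satisfies $\|z_u-z_v\|_\infty\le A\|u-v\|_\infty$.

\begin{definition}
We call $u$ a \emph{solution} if $\T_u(x)\neq\emptyset$ for all $x\in\overline\Omega$, and some measure $\gamma$ on $\overline\Omega\times Y$ with marginals $f\,dx$ and $\mu$ is concentrated on $\{(x,y):y\in\T_u(x)\}$.
\end{definition}

We extend a solution to $\R^d$ by $u(x)=\max_y g(x,y,z_u(y))$. Then $u$ is $A$-Lipschitz and $u+A|x|^2/2$ is convex. Where $u$ is differentiable, $\nabla u(x)=g_x(x,y,z_u(y))$ for each maximizing $y$.

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Assume (A1). Let $N:C(\overline\Omega)\to\R$ be nondecreasing, with $N(u+c)=N(u)+c$ for constants $c$. Then there is a solution with $N(u)=0$.
\end{theorem}

\begin{proof}
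Choose measures $\mu_k=\sum_{j=1}^km_j\delta_{y_j}$ of mass $\mu(Y)$ converging weakly to $\mu$, and fix $k$. For $\lambda$ in the simplex $\{\lambda_j\ge0,\ \sum\lambda_j=1\}$, let
\[
g_j=g(\cdot,y_j,t+\log\lambda_j),\qquad v=\max_jg_j,\qquad \pi_j=\frac{e^{k^2g_j}}{\sum_ie^{k^2g_i}}.
\]
Here $g_j=-\infty$ if $\lambda_j=0$, and $t$ is the unique number for which $N(v)=0$. By (A1), $t$ and $M_j=\int\pi_jf$ are continuous in $\lambda$. On the face with vertices $j\in I$ we have $\sum_IM_j=\mu(Y)\ge\sum_Im_j$. So this face is covered by the closed sets $\{M_j\ge m_j\}$, $j\in I$. By the Knaster--Kuratowski--Mazurkiewicz lemma, all $k$ sets have a common point, and there $M_j=m_j$ for every $j$.

Let $u_k$ be the corresponding $v$, and let $\gamma_k=\sum_j\pi_jf\,dx\otimes\delta_{y_j}$. Write $S_u(x,y)=u(x)-g(x,y,z_u(y))\ge0$. Since $S_{u_k}(x,y_j)\le u_k(x)-g_j(x)$, we have $\min_yS_{u_k}(x,y)=0$ and
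\[
\int S_{u_k}\,d\gamma_k\le\int_\Omega\sum_j(u_k-g_j)e^{-k^2(u_k-g_j)}f\,dx\le\frac{\mu(Y)}k.
\]
The $u_k$ are $A$-Lipschitz, and they are uniformly bounded on $\overline\Omega$ because $N(u_k)=0$. Along a subsequence $u_k\to u$ uniformly and $\gamma_k\to\gamma$ weakly. Then $S_{u_k}\to S_u$ uniformly, so $u$ is a solution with $N(u)=0$.
\end{proof}

\subsection{Comparison of solutions}

In the rest of this section we assume (A1) and the following condition, for an interval $J$ and constants $\eta,C>0$.
\begin{enumerate}
\item[(A2)] If $x\in\Omega$, $p=(x,y,z)$, $p'=(x,y',z')$, and $g(p),g(p')\in J$, then
\[
|g_z(p)-g_z(p')|\le\eta|g_x(p)-g_x(p')|+C|g(p)-g(p')|.
\]
\end{enumerate}
This does not require $y$ to be determined by $(x,g,g_x)$. We consider only solutions with $u(\overline\Omega)\subset J$. Given two of them, $u_1$ and $u_2$, with measures $\gamma_1$ and $\gamma_2$, we write
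\[
z_i=z_{u_i},\qquad\varphi=u_2-u_1,\qquad\psi=z_2-z_1,\qquad U_i=u_i+A|x|^2/2.
\]
Constants denoted by $C$ may depend on the data and on the two solutions.

\begin{lemma}\label{lem:max}
The function $u=\max\{u_1,u_2\}$ is a solution.
\end{lemma}

\begin{proof}
If $y\in\T_{u_1}(x)$ and $\psi(y)>0$, then $\varphi(x)>0$. If $y\in\T_{u_2}(x)$ and $\varphi(x)>0$, then $\psi(y)>0$. Hence
\[
\mu\{\psi>0\}\le\int_{\{\varphi>0\}}f\le\mu\{\psi>0\}.
\]
So the conditions $\varphi(x)>0$ and $\psi(y)>0$ are equivalent a.e. for both $\gamma_1$ and $\gamma_2$. The measure $\gamma_2|_{\{\varphi>0\}}+\gamma_1|_{\{\varphi\le0\}}$ therefore has marginals $f\,dx$ and $\mu$. Finally, $\T_{u_i}(x)\subset\T_u(x)$ whenever $u_i(x)=u(x)$.
\end{proof}

Suppose now that $u_1\le u_2$ in $\overline\Omega$. Then $\psi\ge0$, and so $\varphi\ge0$ in all of $\R^d$. Disintegrating in $x$, we obtain a measure $\gamma$ on triples $(x,y_1,y_2)$ whose $(x,y_i)$ marginal is $\gamma_i$. For $\gamma$-a.e. triple, $x\in\Omega$, both solutions are differentiable at $x$, and
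\[
s:=u_2(x)-g(x,y_1,z_2(y_1))\in[0,\varphi(x)].
\]
For a unit vector $e$ and $r>0$, put $R_i=U_i(x+re)-U_i(x)-r\partial_eU_i(x)\ge0$.

\begin{lemma}\label{lem:basic}
There are measurable functions $\alpha_1,\alpha_2$ of the triple, with values in $[1/A,A]$, such that $|\alpha_1-\alpha_2|\le\eta|\nabla\varphi|+C\varphi$ and
\begin{equation}\label{eq:balance}
\int\Big[F\Big(\frac{\varphi-s}{\alpha_1}\Big)-F\Big(\frac\varphi{\alpha_1}\Big)\Big]d\gamma
\le\int\Big[F\Big(\frac\varphi{\alpha_2}\Big)-F\Big(\frac\varphi{\alpha_1}\Big)\Big]d\gamma
\end{equation}
for every bounded nonincreasing $F$ on $[0,\infty)$. Moreover, for $\gamma$-a.e. triple and all $e,r$,
\begin{align}
\varphi(x)-s&\le\varphi(x+re)+R_1+Cr\varphi(x),\label{eq:s1}\\
-r\partial_e\varphi(x)&\le s+R_2+Cr\varphi(x).\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha_1$ be the mean of $g_z(x,y_1,\cdot)$ over $[z_1(y_1),z_2(y_1)]$. Then $\alpha_1\psi(y_1)=\varphi-s$. Define $\tau$ by $g(x,y_2,z_2(y_2)-\tau)=u_1(x)$. Then $0\le\tau\le\psi(y_2)$. Let $\alpha_2$ be the mean of $g_z(x,y_2,\cdot)$ over $[z_2(y_2)-\tau,z_2(y_2)]$, so that $\alpha_2\tau=\varphi$.

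Both intervals have length at most $A\varphi$, so $|\alpha_i-g_z(x,y_i,z_i(y_i))|\le A^2\varphi$. The bound for $|\alpha_1-\alpha_2|$ now follows from (A2). Since $y_1$ and $y_2$ both have distribution $\mu$,
\[
\int F\Big(\frac{\varphi-s}{\alpha_1}\Big)d\gamma=\int_YF(\psi)\,d\mu\le\int F\Big(\frac\varphi{\alpha_2}\Big)d\gamma,
\]
which is \eqref{eq:balance}.

Let $G_i=g(\cdot,y_1,z_i(y_1))$. The function $G_2-G_1$ equals $\varphi(x)-s$ at $x$, and its gradient is bounded by $A\psi(y_1)\le A^2\varphi(x)$. At $x+re$ we have $G_2\le u_2$. There also $G_1\ge u_1-R_1$, because $G_1$ is tangent to $u_1$ at $x$ and $D^2G_1\ge-A$. This proves \eqref{eq:s1}. Inserting $\varphi(x+re)=\varphi(x)+r\partial_e\varphi(x)+R_2-R_1$ gives \eqref{eq:s2}.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:log}
If $f$ is bounded and $u_1\le u_2$, then
\[
\sup_{0<\delta\le1}\int_\Omega\frac{|\nabla\varphi|}{\varphi+\delta}\,f\,dx<\infty.
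\]
\end{lemma}

\begin{proof}
Let $\Phi=\varphi+\delta$, and let $I_\delta<\infty$ denote the integral. All constants below are independent of $\delta$.

\textbf{Step 1: The energy balance.} Take $F(t)=1/(t+\delta)$ in \eqref{eq:balance}. The integrand on the left is
\[
\frac{\alpha_1s}{(\varphi-s+\alpha_1\delta)(\varphi+\alpha_1\delta)}\ge\frac{A^{-3}s}{(\Phi-s)\Phi}.
\]
The integrand on the right is at most $A^2|\alpha_1-\alpha_2|/\Phi$. Hence
\begin{equation}\label{eq:step1}
\int\frac{s}{(\Phi-s)\Phi}\,d\gamma\le A^5\eta I_\delta+C.
\end{equation}

\textbf{Step 2: A pointwise bound.} Put $K=dA^5\eta+1$ and $M=4AK+2$. Fix $k\le d$ and choose $e=\pm e_k$ with $\partial_e\varphi(x)=-|\partial_k\varphi(x)|$. Let $r=r(x)$ be the least positive number such that
\[
r=K\Phi(x)\qquad\text{or}\qquad\Phi(x+re)=\Phi(x)/M.
\]
On each line parallel to $e_k$, the second derivative of $U_1+U_2$ is a positive measure $\nu$. Let $m(x)$ be its mass on the segment $[x,x+re]$, so that $R_1,R_2\le rm$. We claim that
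\begin{equation}\label{eq:step2}
K|\partial_k\varphi|\le\frac s{\Phi-s}+C(m+\Phi).
\end{equation}
If $r=K\Phi$, divide \eqref{eq:s2} by $\Phi$. Otherwise \eqref{eq:s1} gives
\[
\Phi-s\le\Phi\,\big(1/M+K(m+C\Phi)\big).
\]
If $K(m+C\Phi)\ge1/M$, then \eqref{eq:step2} holds because $|\nabla\varphi|\le2A$. If not, then $\Phi-s\le2\Phi/M$, and $s/(\Phi-s)\ge M/2-1=2AK$. This proves the claim.

\textbf{Step 3: The remainder.} For $\xi\in[x,x+re]$ we have
\[
\Phi(x)/M\le\Phi(\xi)\le(1+2AK)\Phi(x).
\]
Fix $\xi$ on a line parallel to $e_k$. The points $x$ whose segments contain $\xi$ lie within $KM\Phi(\xi)$ of it. The integral of $1/\Phi(x)$ over these points is therefore at most $2KM(1+2AK)$. All the segments lie in a fixed ball, in which the mass of $\nu$ is bounded uniformly over the lines. By Fubini's theorem, $\int_\Omega m/\Phi\,dx\le C$.

Now divide \eqref{eq:step2} by $\Phi$, integrate with respect to $\gamma$, and sum over $k$. Since $f$ is bounded, \eqref{eq:step1} gives $KI_\delta\le dA^5\eta I_\delta+C$. Thus $I_\delta\le C$.
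\end{proof}

\begin{theorem}\label{thm:order}
Assume (A1), (A2), $f\in L^\infty(\Omega)$, and $1/f\in L^\infty_{\rm loc}(\Omega)$. If $u_1$ and $u_2$ are distinct solutions, then $u_1\le u_2$ or $u_2\le u_1$ in $\overline\Omega$, and
\[
\mathcal H^{d-1}(\{x\in\Omega:u_1(x)=u_2(x)\})=0.
\]
\end{theorem}

\begin{proof}
We may assume that $u_2>u_1$ on a ball $B\Subset\Omega$. By Lemma \ref{lem:max}, we can apply Lemma \ref{lem:log} to $u_1$ and $\max\{u_1,u_2\}$, whose difference is $\varphi_+$. By the Poincar\'e inequality, $\log(\varphi_++\delta)$ is bounded in $W^{1,1}$ on each Lipschitz domain compactly contained in $\Omega$ and containing $B$. By monotone convergence, $\log\varphi_+\in W^{1,1}_{\rm loc}(\Omega)$.

The averages of a $W^{1,1}_{\rm loc}$ function over shrinking balls have a finite limit at $\mathcal H^{d-1}$-a.e. center \cite[Sections 4.8 and 5.6.3]{EG}. At a zero of the continuous function $\varphi_+$, the averages of its logarithm tend to $-\infty$. So $\varphi>0$ outside an $\mathcal H^{d-1}$-null subset of $\Omega$. By continuity, $\varphi\ge0$ in $\overline\Omega$.
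\end{proof}

\subsection{Solutions that touch}

\begin{theorem}\label{thm:touch}
Assume (A1) and (A2). Let $\Omega$ be Lipschitz and $0<\inf f\le\sup f<\infty$. There is $\varepsilon_0>0$, depending only on $A$, $\Omega$ and $\sup f/\inf f$, with the following property. If $u_1\le u_2$ are distinct solutions and $Z=\{x\in\overline\Omega:u_1(x)=u_2(x)\}$ is nonempty, then
\[
\eta\,\sup_{x\in Z}\diam\{g_x(x,y,z_2(y)):y\in\T_{u_2}(x)\cap\supp\mu\}\ge\varepsilon_0.
\]
\end{theorem}

\begin{proof}
The support of $\gamma_i$ projects onto $\overline\Omega$, so we may replace $Y$ by $\supp\mu$. Let $\beta$ be any number larger than the supremum in the statement. By compactness of $Y$, each point of $Z$ has a neighborhood in $\R^d$ where $\nabla u_2$ stays a.e. within $\beta$ of a fixed vector. A partition of unity gives a smooth vector field $W$ with $|\nabla U_2-W|\le\beta$ a.e. near $Z$.

For small $t>0$, put
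\[
E_t=\{x\in\Omega:\varphi(x)<t\},\qquad V(t)=\int_{E_t}|\nabla\varphi|\,dx,\qquad r=t\sqrt{\eta/\beta}.
\]
Use \eqref{eq:balance} with $F(\tau)=(At-\tau)_+$. The left integrand is nonnegative, and it is at least $s/A$ where $\varphi<t$. The right integrand vanishes unless $\varphi<A^2t$, and it is at most $A^4t|\alpha_1-\alpha_2|$. Thus
\begin{equation}\label{eq:band}
\int_{\{\varphi<t\}}s\,d\gamma\le A^5\eta\,(\sup f)\,t\,V(A^2t)+Ct^2|E_{A^2t}|.
\end{equation}
Let $\Delta_k=U_2(x+re_k)+U_2(x-re_k)-2U_2(x)$. From \eqref{eq:s2},
\begin{equation}\label{eq:second}
r|\partial_k\varphi|\le s+\Delta_k+Cr\varphi.
\end{equation}
Let $\zeta=(1-\varphi/t)_+$ in $\Omega$ and $\zeta=0$ outside. By the trace inequality, its total variation in $\R^d$ is at most $C_\Omega(V(t)/t+|E_t|)$. Write $\Delta_k$ as an integral of differences of $\partial_kU_2$, subtract $W_k$, and move the translations onto $\zeta$. For small $t$ this gives
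\begin{align*}
\int\zeta\Delta_k\,dx&\le\beta\int_0^r\!\!\int|\zeta(x-\tau e_k)-\zeta(x+\tau e_k)|\,dx\,d\tau+Cr^2|E_t|\\
&\le C_\Omega\beta r^2\,V(t)/t+Cr^2|E_t|.
\end{align*}
Multiply \eqref{eq:second} by $\zeta/(rf)$, integrate with respect to $\gamma$, and sum over $k$. Using \eqref{eq:band}, we obtain
\begin{equation}\label{eq:decay}
V(t/2)\le C_1\sqrt{\eta\beta}\,V(A^2t)+Ct|E_{A^2t}|,
\end{equation}
where $C_1$ depends only on $A$, $\Omega$ and $\sup f/\inf f$.

By Theorem \ref{thm:order}, $|E_t|\to0$ as $t\to0$. The Sobolev--Poincar\'e inequality for $(2t-\varphi)_+$ therefore gives
\begin{equation}\label{eq:iso}
t|E_t|^{1-1/d}\le CV(2t)
\end{equation}
for small $t$. Hence \eqref{eq:decay} implies $V(t/2)\le(C_1\sqrt{\eta\beta}+o(1))V(2A^2t)$. If $C_1\sqrt{\eta\beta}<(4A^2)^{-d}$, iteration yields $V(t)=o(t^d)$.

On the other hand, $\varphi$ is Lipschitz and vanishes at a point of $\overline\Omega$. So $|E_t|\ge ct^d$, and \eqref{eq:iso} gives $V(2t)\ge c't^d$. This contradiction proves that $\eta\beta\ge C_1^{-2}(4A^2)^{-2d}$.
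\end{proof}

\section{Snell's law and Cartesian ovals}\label{sec:ovals}

Let $\Omega\subset S^{n-1}$ be a domain and let $D\subset\R^n\setminus\{0\}$ be compact. Write
\[
m(X,P)=\frac{P-X}{|P-X|},\qquad\ell(x,r,P)=r+\kappa|P-rx|,
\]
and $Q_r=\{tx:x\in\overline\Omega,\ 0<t\le r\}$. The Cartesian oval $\{rx:\ell(x,r,P)=b\}$ is the surface that refracts rays from the origin into $P$. Refraction from direction $x$ into direction $m$ is possible exactly when $x\cdot m\ge\min\{\kappa,1/\kappa\}$; see \cite[Sections 3 and 4]{GH}. Our standing hypothesis is the strict form of this constraint, for some $r_0>0$.
\begin{enumerate}
\item[(H)] For all $x\in\overline\Omega$, $0\le r\le r_0$ and $P\in D$, we have $P\ne rx$ and $x\cdot m(rx,P)>\min\{\kappa,1/\kappa\}$.
\end{enumerate}

\begin{remark}\label{rem:GH}
It is assumed in \cite{GH} that $|\partial\Omega|=0$, and that each ray from a point of $Q_{r_0}$ meets $D$ at most once. It is also assumed that, for some $\tau>0$ and all $x\in\overline\Omega$, $P\in D$,
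\begin{align*}
x\cdot P&\ge(\kappa+\tau)|P|,&(1+\kappa)r_0&\le\tau|P|&&\text{if }\kappa<1,\\
x\cdot P&\ge(1/\kappa+\tau)|P|,&4(\kappa-1)^2r_0&<\kappa^2\tau^2|P|&&\text{if }\kappa>1.
\end{align*}
These inequalities imply (H). For $\kappa<1$ and $0<r\le r_0$, we have $x\cdot P-r\ge\kappa(|P|+r)>\kappa|P-rx|$. For $\kappa>1$, suppose that $\kappa x\cdot m(rx,P)=1$. Then
\[
(1+\kappa\tau)|P|-\kappa r\le|P-rx|\le|P|-r/\kappa.
\]
So $r\ge\kappa^2\tau|P|/(\kappa^2-1)$, which exceeds $r_0$ because $\tau\le1-1/\kappa$.
\end{remark}

Let $\sigma=\operatorname{sign}(\kappa-1)$ and $w(x,r,P)=\sigma(\kappa x\cdot m(rx,P)-1)$, so that $\partial_r\ell=-\sigma w$. By (H), $w$ has a positive minimum $w_-$ and a maximum $w_+$ on $\overline\Omega\times[0,r_0]\times D$. Put $c_0=w_-/w_+$. If $\kappa<1$, then $1-\kappa\le w<1-\kappa^2$, so $c_0>1/(1+\kappa)$.

By (H), $\overline\Omega$ lies in an open hemisphere. We identify $\Omega$ with a bounded domain in $\R^{n-1}$ by central projection. Let $\chi(x,r)$ be a smooth cutoff equal to $1$ on $\overline\Omega\times[0,r_0]$, with support so close to this set that $w\ge w_-/2$ on it. For $x\in\R^{n-1}$ and $r\in\R$, define
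\[
L(x,r,P)=\int_0^r(\chi w+1-\chi)(x,t,P)\,dt.
\]
Then $L=\sigma(\kappa|P|-\ell)$ on $\overline\Omega\times[0,r_0]\times D$. Let $r=h(x,P,B)$ be the solution of $L(x,r,P)=B$. In the range just mentioned, $h$ is the radial function of an oval. We use two generating functions, with $Y=D$:
\[
g(x,P,z)=\sigma h(x,P,\sigma z),\qquad g^*(x,P,z)=\sigma\log h(x,P,e^{\sigma z}).
\]
The second is needed only when $D$ lies on a Lipschitz radial graph, that is, when
\begin{equation}\label{eq:graph}
|P-P'|\le C\,\big|P/|P|-P'/|P'|\big|\qquad\text{for all }P,P'\in D.
\end{equation}
This holds, for example, if $D$ lies in a hyperplane that misses the origin.

\begin{lemma}\label{lem:ovals}
Assume (H).
\begin{enumerate}
\item[(a)] Both $g$ and $g^*$ satisfy (A1).
\item[(b)] For every $c\in(0,r_0)$, $g$ satisfies (A2) with $J=\sigma[c,r_0]$.
\item[(c)] If \eqref{eq:graph} holds, then for all small $r_1$, $g^*$ satisfies (A2) with $J=\sigma(-\infty,\log r_1]$ and $\eta=Cr_1$, where $C$ is independent of $r_1$.
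\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivative $L_r$ lies between positive constants, and it equals $1$ for $(x,r)$ outside a compact set. Hence $L$ has bounded first and second derivatives in $(x,r)$. The same holds for $\log L$ as a function of $(x,\log r)$, and its derivative in $\log r$ lies between positive constants. Now apply the implicit function theorem.

(b) Let $x\in\Omega$, $0<h\le r_0$ and $m=m(hx,P)$. Differentiating the equation of the oval on the sphere gives
\[
\frac{\nabla h}{h}=\frac{\kappa\,(m-(x\cdot m)x)}{1-\kappa x\cdot m}.
\]
If $t$ is the angle between $x$ and $m$, this vector has length $\kappa\sin t/|1-\kappa\cos t|$. The derivative of this length in $t$ is $\kappa|\cos t-\kappa|/(1-\kappa\cos t)^2$, which is bounded below by (H). So for two ovals at the same $x$,
\begin{equation}\label{eq:snell}
|m-m'|\le C\,|\nabla\log h-\nabla\log h'|.
\end{equation}
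Since $g_z=1/w$ is a Lipschitz function of $m$, (b) follows.

(c) We have $g^*_z=q(x,h,P)$, where
\[
q(x,r,P)=\frac{1}{w(x,r,P)}\int_0^1w(x,tr,P)\,dt.
\]
The functions $q-1$ and $m(rx,P)-P/|P|$ are smooth near $\overline\Omega\times[0,r_0]\times D$ and vanish at $r=0$. They are therefore Lipschitz in $P\in D$ with constant $Cr$. For $h,h'\le r_1$ with $r_1$ small, \eqref{eq:graph} then gives $|P-P'|\le C|m-m'|+C|h-h'|$. Consequently
\[
|q(x,h,P)-q(x,h',P')|\le Cr_1|m-m'|+C|\log h-\log h'|,
\]
and \eqref{eq:snell} completes the proof.
\end{proof}

\section{The near field refractor problem}\label{sec:refractor}

\subsection{Formulation of the problem}

Let $0\le f\in L^1(\Omega)$, and let $\mu$ be a Radon measure on $D$ with $\mu(D)=\int_\Omega f>0$. Consider a continuous function $\rho:\overline\Omega\to(0,r_0]$. We write $P\in\mathcal R_\rho(x)$ if $P\in D$ and $x$ maximizes $\ell(\cdot,\rho(\cdot),P)$ over $\overline\Omega$. This means that an oval with focus $P$ supports the surface at $\rho(x)x$.

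\begin{definition}
We call $\rho$ a \emph{weak solution} if $\mathcal R_\rho(x)\ne\emptyset$ for all $x\in\overline\Omega$, and some measure with marginals $f\,dx$ and $\mu$ is concentrated on $\{(x,P):P\in\mathcal R_\rho(x)\}$.
\end{definition}

By construction, such a $\rho$ is a weak solution if and only if $\sigma\rho$ is a solution for $g$. This is also equivalent to $\sigma\log\rho$ being a solution for $g^*$.

\begin{remark}
Under the hypotheses in Remark \ref{rem:GH}, this is the notion of weak solution in \cite{GH}. There a supporting oval $\{\ell=b\}$ is also required to be refracting over all of $\overline\Omega$, but this is automatic. If $\kappa<1$, then $b\le\kappa|P|+(1+\kappa)r_0\le x\cdot P$. If $\kappa>1$, then $\ell(x,\cdot,P)$ decreases on $[0,\rho(x)]$ from $\kappa|P|>b$ to a value at most $b$, so every ray meets the oval. Moreover, $\mathcal R_\rho(x)$ is a single point for a.e. $x$, by \eqref{eq:snell}. The energy condition thus reads $\mu(F)=\int_{\mathcal R_\rho^{-1}(F)}f$ for Borel sets $F$.
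\end{remark}

\subsection{Existence}

\begin{theorem}\label{thm:refexist}
Assume (H). For each $t\in(0,r_0]$ there is a weak solution with $\max\rho=t$. Every weak solution satisfies $\min\rho\ge c_0\max\rho$, and every point of $Q_{c_0r_0}$ lies on a weak solution.
\end{theorem}

\begin{proof}
Let $u$ be any solution for $g$, and put $\rho=\sigma u$. Given $x_0,x_1\in\overline\Omega$, take $P\in\T_u(x_0)$ if $\kappa<1$, and $P\in\T_u(x_1)$ if $\kappa>1$. In both cases
\[
L(x_1,\rho(x_1),P)\le L(x_0,\rho(x_0),P).
\]
The function $L$ is strictly increasing in $r$, and $w_-r\le L\le w_+r$ for $0\le r\le r_0$. Hence $\rho$ is positive everywhere if it is positive somewhere. If $0<\rho(x_0)\le c_0r_0$, then $\rho\le r_0$. If $0<\rho\le r_0$, then $c_0\rho(x_1)\le\rho(x_0)$. It remains to apply Theorem \ref{thm:exist} with $N(u)=\sigma(\max\sigma u-t)$, or with $N(u)=u(x_0)-\sigma r$ for the point $rx_0$.
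\end{proof}

For $\kappa<1$ this reaches every point of $Q_{r_0/(1+\kappa)}$. The range in \cite{GH} is $|X_0|<\big(\frac{1-\kappa}{1+\kappa}\big)^3r_0$.

\subsection{Uniqueness}

\begin{theorem}\label{thm:main}
Assume (H), $f\in L^\infty(\Omega)$ and $1/f\in L^\infty_{\rm loc}(\Omega)$. Let $\mu$ be any Radon measure on $D$ with $\mu(D)=\int_\Omega f$.
\begin{enumerate}
\item[(a)] Two distinct weak solutions are ordered, and the directions in $\Omega$ at which they agree form an $\mathcal H^{n-2}$-null set.
\item[(b)] A weak solution is determined by its mean value $t$ over $\Omega$. These values fill an interval with left endpoint $0$, and $t\mapsto\rho_t$ is increasing and continuous into $C(\overline\Omega)$.
\item[(c)] There is a set $E\subset\Omega$ with $\mathcal H^{n-2}(E)=0$ such that, for all $x_0\in\Omega\setminus E$ and all $r>0$, at most one weak solution passes through $rx_0$. Exactly one does if $r\le c_0r_0$.
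\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:order} and Lemma \ref{lem:ovals}. It implies that the mean value determines the solution, and that $\rho_t$ increases with $t$.

Let $\rho^*$ be a weak solution with mean $t^*$, and let $0<t<t^*$. By compactness, (H) holds with some $r_0'>r_0$. Theorem \ref{thm:exist}, applied as in the preceding proof, gives a weak solution $\rho$ in $Q_{r_0'}$ with
\[
\max\Big\{\max\rho-r_0',\ \frac1{|\Omega|}\int_\Omega\rho-t\Big\}=0.
\]
Its mean is less than $t^*$. By (a) with $r_0'$ in place of $r_0$, we get $\rho\le\rho^*\le r_0$. So its mean is $t$. The solutions are uniformly Lipschitz and $\|\rho_t-\rho_{t'}\|_{L^1}=|\Omega||t-t'|$, which gives continuity. This proves (b).

Let $E$ be the union of the sets $\{x\in\Omega:\rho_t(x)=\rho_{t'}(x)\}$ over rational parameters $t<t'$. It is null by (a). If two distinct solutions agree at $x_0$, then so do all the solutions between them, and hence $x_0\in E$. Existence in (c) is Theorem \ref{thm:refexist}.
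\end{proof}

We say that $\rho$ has a \emph{corner} at $x\in\overline\Omega$ if two ovals with foci in $\supp\mu$ support it at $\rho(x)x$ and are not tangent to each other there.

\begin{theorem}\label{thm:point}
Assume (H), let $\Omega$ be Lipschitz, and let $0<\inf f\le\sup f<\infty$. Let $\mu$ be any Radon measure on $D$ with $\mu(D)=\int_\Omega f$.
\begin{enumerate}
\item[(a)] If two distinct weak solutions meet, then one of them has a corner at one of their common points.
\item[(b)] If \eqref{eq:graph} holds, then exactly one weak solution passes through each point of $Q_{r_2}$. Here $r_2>0$ depends only on $\kappa$, $\Omega$, $D$, $r_0$ and $\sup f/\inf f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Distinct solutions are ordered by Theorem \ref{thm:main}, so (a) is Theorem \ref{thm:touch} for $g$.

For (b), let $A$ and $\varepsilon_0$ be the constants for $g^*$. Fix $r_1\le r_0$ so small that Lemma \ref{lem:ovals}(c) applies with $2A\eta<\varepsilon_0$. The diameters in Theorem \ref{thm:touch} are at most $2A$, so distinct solutions contained in $Q_{r_1}$ cannot meet. Put $r_2=c_0r_1$. By Theorem \ref{thm:refexist}, each point of $Q_{r_2}$ lies on a solution, and every such solution is contained in $Q_{r_1}$.
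\end{proof}

\section{Failure of uniqueness}\label{sec:example}

\begin{theorem}\label{thm:example}
Let $n=3$ and $\kappa\ne1$. There are a plane disc $D$ and $r_0>0$ such that, for every $\varepsilon>0$, one can find $\Omega$, $f$ and $\mu$ with the following properties. The hypotheses in Remark \ref{rem:GH} hold, and there are two distinct weak solutions in $Q_\varepsilon$ that coincide on a nonempty open set. One can arrange either that
\begin{enumerate}
\item[(i)] $f\in C^\infty(\overline\Omega)$ and $f>0$ except on one closed curve, or that
\item[(ii)] $f\in L^1(\Omega)$ and $f\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct the two surfaces first and the intensity afterwards.

\textbf{Step 1: A model refractor.} Let $\Pi$ be the plane through $2e_3$ with normal $\nu=(1,0,2)$. Take a small cap around $e_3$ in $S^2$, a small disc $D\subset\Pi$ around $2e_3$, and $r_0$ such that the hypotheses in Remark \ref{rem:GH} hold. Let $g$ be the corresponding generating function.

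Let $\rho_0$ be the radial function of an oval $\ell(x,r,e_3)=b_0$, with $b_0$ so close to $\kappa$ that $0<\rho_0<\min\{\varepsilon,r_0\}$ on the cap. Put $u_0=\sigma\rho_0$. Write $e_3-\rho_0(x)x=a(x)m(x)$, with $a>0$ and $|m|=1$. For $x$ near $e_3$, the refracted ray passes through the point $e_3$ and then meets $D$ at
\[
T(x)=e_3+\lambda(x)m(x),\qquad\lambda=\frac{2}{\nu\cdot m}.
\]
The rays cross the oval transversally, so $x\mapsto m(x)$ is a local diffeomorphism. With primes denoting values at $x'$,
\[
b_0+\kappa\lambda'-\ell(x,\rho_0(x),T(x'))=\frac{\kappa a\lambda'\,|m-m'|^2}{a+\lambda'+|am+\lambda'm'|}.
\]
Put $z_0(x')=\kappa|T(x')|-b_0-\kappa\lambda'$. It follows that
\[
c(x,x'):=u_0(x)-g(x,T(x'),z_0(x'))
\]
is a smooth positive multiple of $|m-m'|^2$.

Let $G(x,x')=\log g_z(x,T(x'),z_0(x'))$, and let $\omega$ be the $1$-form $d_{x'}G(x,x')|_{x'=x}$. Since $g_z=1/w$ and $d_{x'}c=0$ on the diagonal,
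\[
\omega=\frac{\lambda}{a+\lambda}\,\frac{\kappa\,x\cdot dm}{1-\kappa x\cdot m}.
\]
Use polar coordinates $(\alpha,\vartheta)$ for $m$ about $e_3$. By rotational symmetry, $a$ depends only on $\alpha$, and the second factor has the form $\beta(\alpha)\,d\alpha$. For small $\alpha>0$, the vectors $x$ and $m$ are distinct and lie in one meridian plane, so $\beta(\alpha)\ne0$. Also $\partial_\vartheta\lambda\ne0$ when $\sin\vartheta\ne0$. Hence $d\omega\ne0$ at some point $x_*$ close to $e_3$.

As coordinates near $x_*$, take the projection of $m$ onto the tangent plane at $m(x_*)$. After a dilation, this identifies a small neighborhood of $x_*$ with the disc $B_2\subset\R^2$, in such a way that for some $q>0$,
\begin{equation}\label{eq:quad}
q|x-x'|^2\le c(x,x')\le1.2\,q|x-x'|^2,\qquad -c_{xx'}(v,v)\ge q|v|^2.
\end{equation}
Let $\Gamma=\partial B_1$, with angular coordinate $\theta$. By Stokes' theorem, after a reflection if necessary, $\int_\Gamma\omega=4\pi\delta$ with $\delta>0$. So $\omega(\partial_\theta)=2\delta+\phi'(\theta)$ on $\Gamma$, for a smooth periodic function $\phi$.

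\textbf{Step 2: The two surfaces.} Let $k_0$ be large and $\Omega=B_{1+1/k_0}$. For $k\ge k_0$, \emph{ring $k$} consists of the $2k^3$ points with radius $1+1/k$ and angle a multiple of $\pi/k^3$. We call these points \emph{sites}. Let $\mathcal K$ be the union of $\overline B_1$ and the rings. Put $\psi=0$ on $\overline B_1$, and
\[
\psi=\exp\big(-k\delta+(-1)^k\delta\cos\theta-\phi(\theta)\big)\quad\text{on ring }k.
\]
Define
\[
u_1(x)=\max_{x'\in\mathcal K}g(x,T(x'),z_0(x')),\qquad
u_2(x)=\max_{x'\in\mathcal K}g(x,T(x'),z_0(x')+\psi(x')).
\]
For large $k_0$, the surfaces $\rho_i=\sigma u_i$ lie in $Q_\varepsilon\cap Q_{r_0}$, and they have supporting ovals at every point. The terms in the second maximum exceed those in the first by
\[
H(x,x')=\psi(x')e^{G(x,x')}\big(1+O(\psi(x'))\big).
\]

Call $x'$ \emph{active} at $x$ if it attains one of the two maxima. By \eqref{eq:quad}, an active site on ring $l$ satisfies
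\[
|x-x'|\le1.1\dist(x,\mathcal K)+l^{-4},
\]
and an active point of $\overline B_1$ satisfies this without the last term. For large $k_0$ we draw three conclusions.
\begin{enumerate}
\item[(a)] If $x\in\overline B_1$, only $x$ itself is active. So $u_1=u_2=u_0$ in $\overline B_1$.
\item[(b)] If $x$ lies between the circles of rings $k$ and $k+1$, then $\dist(x,\mathcal K)\le(\frac12+o(1))k^{-2}$. So only sites of these two rings, within $O(k^{-2})$ of $x$, are active. In particular, $u_2>u_1$ outside $\overline B_1$.
\item[(c)] On the chord joining consecutive sites of a ring, only these two sites are active.
\end{enumerate}

Let $O_{ij}$ be the open subset of $\Omega\setminus\overline B_1$ where $u_1$ is attained only at the site $i$ and $u_2$ only at the site $j$. By \eqref{eq:snell}, the maximizers are unique at points of differentiability. So these sets cover almost all of $\Omega\setminus\overline B_1$. Form a directed graph on the sites, with an edge $i\to j$ whenever $i\ne j$ and $O_{ij}\neq\emptyset$.

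\textbf{Step 3: The graph is strongly connected.} Let $I,I'$ be disjoint sets of sites. Consider a segment from a site of $I$ to a site of $I'$, on which all active points belong to $I\cup I'$. Suppose that $H(x,j)>H(x,i)$ whenever $i\in I$ and $j\in I'$ are active at a point $x$ of the segment. We claim that there is an edge from $I$ to $I'$.

Let $\xi$ be the first point of the segment where $u_1$ is attained in $I'$. It is not the initial point. By the assumption on $H$, $u_2(\xi)$ is attained only in $I'$. Just before $\xi$, therefore, $u_1$ is attained only in $I$ and $u_2$ only in $I'$. This persists on an open set, which proves the claim.

Let $i,j$ be the sites of ring $k$ at angles $\theta$ and $\theta+\pi/k^3$. On their chord,
\[
\log\frac{H(x,j)}{H(x,i)}=\frac\pi{k^3}\big(2\delta-(-1)^k\delta\sin\theta+O(1/k)\big)>0.
\]
By (c), each ring is a directed cycle. Next consider the radial segment between rings $k$ and $k+1$ at $\theta=0$ or $\theta=\pi$. For active sites $i$ on ring $k$ and $j$ on ring $k+1$, (b) gives
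\[
\log\frac{H(x,j)}{H(x,i)}=-\delta-2(-1)^k\delta\cos\theta+o(1).
\]
This is positive for one of the two angles and negative for the other. So there are edges between the two rings in both directions.

\textbf{Step 4: The intensity.} Integrals below are taken with respect to surface measure. Call an integrable $F\ge0$ \emph{balanced} if
\[
\sum_j\int_{O_{ij}}F=\sum_j\int_{O_{ji}}F\qquad\text{for every site }i.
\]
By (a), the two surfaces send a balanced intensity to the same measure $\mu$ on $D$. They are then both weak solutions.

Any $F_0\ge0$ can be balanced as follows. For each edge $i\to j$, choose a directed path from $j$ back to $i$. For each edge $i'\to j'$ of that path, add a smooth nonnegative bump supported in $O_{i'j'}$ with integral $\int_{O_{ij}}F_0$. The result is balanced, provided that it is integrable.

If $F_0$ is smooth and supported away from $\Gamma$, only finitely many bumps are added. Apply this to countably many such functions whose positivity sets cover $\overline\Omega\setminus\Gamma$. Summing the results with rapidly decreasing positive coefficients gives (i).

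For (ii), take $F_0=1$. By (b), each edge $i\to j$ lies within two consecutive rings $k$ and $k+1$. There are $O(k^6)$ such edges, and by Step 3 each has a return path of length $O(k^3)$. On $O_{ij}$,
\[
0\le c(x,j)-c(x,i)\le H(x,j)\le Ce^{-\delta k}.
\]
By \eqref{eq:quad}, the derivative of $c(\cdot,j)-c(\cdot,i)$ in the direction of $i-j$ is at least $q|i-j|\ge qk^{-3}$. Hence $|O_{ij}|\le Ck^3e^{-\delta k}$. The total added mass is at most $C\sum k^{12}e^{-\delta k}<\infty$.
\end{proof}

\section{A further application}\label{sec:further}

In the near field reflector problem \cite{KO,KW}, the supporting surfaces are the ellipsoids $|X|+|X-P|=b$. This corresponds to $\kappa=1$, $\sigma=-1$ and $w=1-x\cdot m$. Replace (H) by the assumption that $P/|P|\notin\overline\Omega$ for all $P\in D$. Then $w>0$ for all $r\ge0$, and stereographic projection can replace central projection. The vector $\nabla\log h=(m-(x\cdot m)x)/(1-x\cdot m)$ is the stereographic image of $m$ from the pole $x$, so \eqref{eq:snell} holds. The rest of Lemma \ref{lem:ovals} is unchanged. Theorems \ref{thm:refexist}, \ref{thm:main} and \ref{thm:point} therefore hold for the reflector problem, with $r_0$ arbitrary.

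\end{document}
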